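\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ghw}{\mathit{ghw}}
\newcommand{\fhw}{\mathit{fhw}}
\newcommand{\chk}[2]{\textsc{Check}(#1,\,#2)}
\newcommand{\Xn}{\overline{X}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Hardness Proof for Generalized and\\
Fractional Hypertree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottlob, Lanzinger, Pichler, and Razgon proved that it is NP-complete to decide
whether a hypergraph has generalized hypertree width at most~$2$, and likewise
for fractional hypertree width. We give a short, self-contained proof of both
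results. The hypergraph of our reduction consists of the literals of a monotone
formula and a row of points, along which a window slides by one step per clause.
The lower bound takes one double count and one cycle of length four.

The reduction extends to every fixed rational bound $k\geq 2$ on the fractional
hypertree width. This includes the range $2<k<3$, which those authors left open.
\end{abstract}

\section{Introduction and Background}

\noindent\textbf{Research Challenges Tackled.}
Generalized hypertree decompositions (GHDs)~\cite{GLS} and fractional hypertree
decompositions (FHDs)~\cite{GM} are tree decompositions whose bags are measured
by the cost of covering them with hyperedges. The resulting widths of a
hypergraph $H$ satisfy $\fhw(H)\leq\ghw(H)$. Conjunctive queries and constraint
satisfaction problems can be solved in polynomial time along a decomposition of
bounded width, so one would like to know when such a decomposition exists. For a
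constant $k$ and $\mathit{decomp}\in\{\mathrm{GHD},\mathrm{FHD}\}$, the decision
problem is the following.

\medskip
\noindent\chk{\textit{decomp}}{$k$}\\
\begin{tabular}{ll}
\textbf{input:} & a hypergraph $H$;\\
\textbf{question:} & does $H$ have a \textit{decomp} of width at most $k$?
\end{tabular}
\medskip

Both problems are NP-complete for $k=2$. This is the main theorem of Gottlob,
Lanzinger, Pichler, and Razgon~\cite{GLPR}, first presented by Fischl, Gottlob,
and Pichler~\cite{FGP}. Its proof is long, and we know of no other.

\begin{quote}
\textbf{Research Challenge 1:} Find a short proof of NP-hardness for $k=2$.
\end{quote}

An extension to rational $k\geq3$ is sketched in \cite[Section~3]{GLPR}, where
the non-integral values below $3$ are posed as an open problem.

\begin{quote}
\textbf{Research Challenge 2:} Classify \chk{FHD}{$k$} for all rational $k$.
\end{quote}

\head{Background.}
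Gottlob, Mikl\'os, and Schwentick~\cite{GMS} proved \chk{GHD}{$k$} NP-complete
for $k\geq3$. The reduction for $k=2$ in \cite{FGP,GLPR} starts from 3SAT. It
uses two copies of a gadget to pin down the ends of a path, two sets of counter
vertices to advance along it, and a set of selector vertices to pair up edges.
For a formula with $n$ variables, the clause list is repeated $2n+3$ times, so
that the encoded assignment stays constant during some repetition. Three lemmas
and nine claims then recover the path and the assignment from an arbitrary
decomposition.

We keep the following ideas from that reduction. There is a vertex for each
literal, and complementary literals are adjacent. The intended decomposition is
a path whose inner bags test clauses and whose end bags contain the large edges.
A clause is tested by a pair of edges that omits a single literal. Our use of
four-cycles between two cliques goes back to Yannakakis' work on minimum
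fill-in~\cite{Yan}.

\head{Main Results.}
Three changes remove most of the work. First, a single row of points serves as
both counter and selector, and no end gadgets are needed. Second, we use
monotone formulas and test the positive clauses first, which makes repetition
unnecessary. Third, we never determine the shape of a given decomposition. We
only ask which pairs of vertices share a bag.

\begin{quote}
\textbf{Main Result 1:} A new proof that \chk{GHD}{$2$} and \chk{FHD}{$2$} are
NP-complete (Section~\ref{sec:hard}). The only hardness result it assumes is
that of 3SAT.
\end{quote}

\begin{quote}
\textbf{Main Result 2:} For rational $k$, \chk{FHD}{$k$} is NP-complete if
$k\geq2$ and solvable in polynomial time if $k<2$ (Section~\ref{sec:other}).
\end{quote}

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$.

\subsection{Hypergraphs and Edge Covers}

A \emph{hypergraph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of
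non-empty subsets of $V(H)$, its \emph{edges}. Every vertex is assumed to lie in
an edge. Graphs are hypergraphs whose edges have size two. In the \emph{primal
graph} of $H$, two vertices are adjacent if some edge contains both.

Given $\gamma\colon E(H)\to\mathbb{R}_{\geq0}$, a vertex $v$ \emph{receives} the
weight $\sum_{e\ni v}\gamma(e)$. We call $\gamma$ a \emph{fractional cover} of
$S\subseteq V(H)$ if every vertex of $S$ receives at least $1$. Its
\emph{weight} is $\sum_e\gamma(e)$, and its \emph{support} is the set of edges
with $\gamma(e)>0$. The least weight of a fractional cover of $S$ is
$\rho^*(S)$, and the least number of edges whose union contains $S$ is
$\rho(S)$. Clearly $\rho^*(S)\leq\rho(S)$.

\subsection{Decompositions}

\begin{definition}
A \emph{tree decomposition} (TD) of $H$ is a tree $T$ with a \emph{bag}
$B_u\subseteq V(H)$ at each node $u$, such that
\begin{enumerate}
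\item[(1)] every edge of $H$ is contained in a bag, and
\item[(2)] for every vertex $v$, the nodes whose bags contain $v$ form a
subtree $T_v$ of $T$.
\end{enumerate}
It is a GHD of width at most $k$ if $\rho(B_u)\leq k$ for all $u$, and an FHD of
width at most $k$ if $\rho^*(B_u)\leq k$ for all $u$. The least possible widths
are $\ghw(H)$ and $\fhw(H)$.
\end{definition}

Two vertices \emph{meet} in a TD if some bag contains both. By (1), adjacent
vertices always meet. We use two standard facts.

\begin{lemma}\label{lem:td}
The following hold in every TD.
\begin{enumerate}
\item[(a)] If the vertices of a set $K$ meet pairwise, then some bag
contains $K$.
\item[(b)] If $a,b,c,d$ is a cycle of the primal graph, then $a$ meets $c$ or
$b$ meets $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Root $T$, and let $r_v$ be the top node of $T_v$. Choose $v\in K$ with $r_v$
deepest. For any $w\in K$, take a node $u$ common to $T_v$ and $T_w$. The path
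from $u$ up to $r_w$ lies in $T_w$ and passes through $r_v$. Hence the bag at
$r_v$ contains $K$.

(b) Suppose that $T_a$ and $T_c$ are disjoint. Each of $T_b$ and $T_d$
intersects both of them, and so contains the shortest path between them. Thus
$T_b$ and $T_d$ intersect.
\end{proof}

\section{NP-Hardness}\label{sec:hard}

We first describe the idea. In the intended decomposition, bag number $t$ holds
the false literals of an assignment together with a window of $2m$ consecutive
points. No edge has more than $m$ points, so a cover of weight $2$ must split
the window into its two halves. The edges that contain these halves belong to
clause $t$, and they always leave some literal of that clause uncovered. This
literal is absent from the bag, that is, it is true.

\begin{theorem}[\cite{FGP,GLPR}]\label{thm:main}
\chk{GHD}{$2$} and \chk{FHD}{$2$} are NP-complete.
\end{theorem}

The rest of this section proves the theorem. Both problems are in NP, for any
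fixed $k$. Indeed, contracting tree edges whose two bags are nested leaves a TD
with at most $|V(H)|+1$ nodes. We guess such a TD. Then we either guess at most
$k$ covering edges for each bag or compute $\rho^*$ of each bag by linear
programming.

For hardness we reduce from \emph{monotone} 3SAT~\cite{Gold}. Here each clause
has one to three literals and is either \emph{positive} (no literal is negated)
or \emph{negative} (all are). To obtain such a formula from a 3SAT instance,
take a new variable $x'$ for each variable $x$, replace $\neg x$ by $x'$
throughout, and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$.

\head{Notation.}
Let $\varphi=C_2\wedge\dots\wedge C_{m-1}$ be a monotone formula, where
$m\geq3$ and \emph{the positive clauses precede the negative ones}. Let $X$ be
the set of its variables and $\Xn=\{\neg x\mid x\in X\}$. We regard clauses as
sets of literals. We also put $C_1=C_m=\{\top\}$, where the symbol
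$\top\notin X\cup\Xn$ counts as true under every assignment.

The integers $1,\dots,3m-1$ are called \emph{points}. For $j\in[2m]$ and
$t\in[m]$, define the \emph{interval} $I_j$ and the \emph{window} $W_t$ by
\[
I_j=\{j,\dots,j+m-1\},\qquad W_t=I_t\cup I_{t+m}=\{t,\dots,t+2m-1\}.
\]
Thus $W_1$ consists of the points $p\leq2m$, and $W_m$ of the points $p\geq m$.

\head{Problem reduction.}
The vertices of $H$ are the points and the literals in $X\cup\Xn$. There are two
kinds of edges.
\begin{itemize}
\item The \emph{short edges} are the pairs $\{x,\neg x\}$ for $x\in X$, and all
two-element subsets of each of the sets
\[
W_1\cup X,\quad W_2,\quad\dots,\quad W_{m-1},\quad W_m\cup\Xn .
\]
They form a graph $G$ on $V(H)$.
\item The \emph{long edges} are, for all $t\in[m]$ and $\ell\in C_t$,
\[
e_{t,\ell}=I_t\cup(X\setminus\{\ell\})
\qquad\text{and}\qquad
e'_{t,\ell}=I_{t+m}\cup(\Xn\setminus\{\ell\}).
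\]
\end{itemize}
This takes polynomial time. We show that $\ghw(H)\leq2$ if $\varphi$ is
satisfiable, and that $\fhw(H)\leq2$ only if $\varphi$ is satisfiable. Since
$\fhw(H)\leq\ghw(H)$, this proves both problems NP-hard.

\begin{example}
Let $\varphi=(x\vee y)\wedge(\neg x\vee\neg y)$, so that $m=4$. When $x$ is true
and $y$ is false, the construction below gives the following path of bags.
\[
\begin{array}{c|l|c|l|l}
t & B_t & \ell & e_{t,\ell} & e'_{t,\ell}\\ \hline
1 & 1,\dots,8,\ x,\ \neg x,\ y & \top & 1,\dots,4,\ x,\ y & 5,\dots,8,\ \neg x,\ \neg y\\
2 & 2,\dots,9,\ \neg x,\ y & x & 2,\dots,5,\ y & 6,\dots,9,\ \neg x,\ \neg y\\
3 & 3,\dots,10,\ \neg x,\ y & \neg y & 3,\dots,6,\ x,\ y & 7,\dots,10,\ \neg x\\
4 & 4,\dots,11,\ \neg x,\ y,\ \neg y & \top & 4,\dots,7,\ x,\ y & 8,\dots,11,\ \neg x,\ \neg y
\end{array}
\]
In each row, $\ell$ is a true member of $C_t$ and the two edges cover the bag.
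\end{example}

\head{Proof of the ``if''-direction.}
Fix a satisfying assignment, and let $F\subseteq X\cup\Xn$ be its set of false
literals. Take a path with the bags
\[
B_1=W_1\cup X\cup F,\qquad
B_t=W_t\cup F\quad(1<t<m),\qquad
B_m=W_m\cup\Xn\cup F.
\]
The edge $\{x,\neg x\}$ lies in $B_1$ if $\neg x\in F$, and in $B_m$ otherwise.
The other short edges lie in bags by definition. Moreover,
$e_{t,\ell}\subseteq W_1\cup X\subseteq B_1$ and
$e'_{t,\ell}\subseteq W_m\cup\Xn\subseteq B_m$. Each point lies in consecutive
bags, each false literal in all bags, and each true literal in exactly one bag.
So we have a TD of $H$.

For $t\in[m]$, choose a true $\ell\in C_t$. Then $\ell\notin B_t$, and hence
\[
B_t\subseteq(W_t\cup X\cup\Xn)\setminus\{\ell\}=e_{t,\ell}\cup e'_{t,\ell}.
\]
Therefore $\ghw(H)\leq2$.

\head{Two lemmas.}
The converse has one step about covers and one about trees.

\begin{lemma}\label{lem:cover}
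For $1<t<m$ we have $\rho^*(W_t\cup C_t)>2$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is a fractional cover of $W_t\cup C_t$ of weight at most
$2$. No edge has more than $m$ points, so summing the weight received by the
points of $W_t$ gives
\[
2m\;\leq\;\sum_e\gamma(e)\,|e\cap W_t|\;\leq\;m\sum_e\gamma(e)\;\leq\;2m .
\]
Equality holds throughout, so each edge in the support has $m$ points in $W_t$.
As $m\geq3$, it is a long edge whose interval lies inside $W_t$. Among these
intervals, only $I_t$ contains the first point of $W_t$, and only $I_{t+m}$
contains the last. Hence the edges of the form $e_{t,\ell}$ have total weight at
least $1$, and so do the edges of the form $e'_{t,\ell}$. Both totals must then
be exactly $1$, and all other edges have weight $0$.

If $C_t$ is positive, choose $\ell\in C_t$ with $\gamma(e_{t,\ell})>0$. The
vertex $\ell$ lies neither in $e_{t,\ell}$ nor in any primed edge. It therefore
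receives at most $1-\gamma(e_{t,\ell})<1$, a contradiction. If $C_t$ is
negative, exchange the roles of primed and unprimed edges.
\end{proof}

\begin{lemma}\label{lem:tree}
If $G$ has a TD in which none of the sets $W_t\cup C_t$ with $1<t<m$ is
contained in a bag, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Both $W_t$ and $C_t$ are cliques of $G$. By Lemma~\ref{lem:td}(a), for each
$1<t<m$ there are thus a literal $\ell_t\in C_t$ and a point $p_t\in W_t$ that
do not meet. It suffices to show that no two of the literals $\ell_t$ are
complementary, since we can then make them all true.

Suppose that $\ell_s=x$ and $\ell_t=\neg x$. Then $s<t$, because positive
clauses come first. Since $p_s$ does not meet $x$, it is not in $W_1$. So
$p_s>2m$, and $p_s$ is adjacent to $\neg x$. Likewise $p_t$ is not in $W_m$. So
$p_t<m$, and $p_t$ is adjacent to $x$. Now
\[
s<t\leq p_t<p_s\leq s+2m-1,
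\]
so both points lie in $W_s$ and are adjacent. Hence $x,\neg x,p_s,p_t$ is a
cycle of $G$ in which $x$ does not meet $p_s$ and $\neg x$ does not meet $p_t$.
This contradicts Lemma~\ref{lem:td}(b).
\end{proof}

\head{Proof of the ``only if''-direction.}
An FHD of $H$ of width at most $2$ is in particular a TD of $G$. By
Lemma~\ref{lem:cover}, none of its bags contains a set $W_t\cup C_t$ with
$1<t<m$. By Lemma~\ref{lem:tree}, $\varphi$ is satisfiable. This completes the
proof of Theorem~\ref{thm:main}.\qed

\section{Other Values of the Width}\label{sec:other}

To raise the width, we add a cycle of new vertices that is covered by arcs. Such
a cycle is also used for $k\geq3$ in \cite[Section~3]{GLPR}. Here the long edges
take part in covering it, which lets us raise the width by less than~$1$.

\begin{theorem}\label{thm:allk}
\chk{FHD}{$k$} is NP-complete for every rational $k\geq2$, and \chk{GHD}{$k$} is
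NP-complete for every integer $k\geq2$.
\end{theorem}

\begin{proof}
Membership in NP and the case $k=2$ were treated above, so let $k>2$. Repeat a
clause of $\varphi$ until $km$ is an integer, and construct $G$ and $H$ as
before. Arrange a set $Z$ of $r=2m(k-1)>2m$ new vertices in a cycle. A
\emph{$d$-arc} is a set of $d$ consecutive vertices of this cycle. For
$0<d<r$, there are $r$ such arcs and each vertex of $Z$ lies in $d$ of them.
The hypergraph $H_k$ on $V(H)\cup Z$ has the following edges:
\begin{enumerate}
\item[(i)] the edges of $G$, and all pairs of vertices with at least one member
in $Z$;
\item[(ii)] all $2m$-arcs;
\item[(iii)] the sets $e\cup J$, where $e$ is a long edge of $H$ and $J$ is an
$m$-arc.
\end{enumerate}

Suppose that $\varphi$ is satisfiable. Adding $Z$ to the bags $B_t$ from
Section~\ref{sec:hard} gives a TD of $H_k$. Let $e,e'$ be the two long edges
that cover $B_t$. Put weight $1/r$ on each edge $e\cup J$ and each edge
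$e'\cup J$, and weight $(k-2)/r$ on each $2m$-arc. The total weight is $k$.
Every vertex of $B_t$ receives at least $1$, and every vertex of $Z$ receives
$(2m+2m(k-2))/r=1$. Thus $\fhw(H_k)\leq k$. If $k$ is an integer, partition $Z$
into two $m$-arcs $J,J'$ and $k-2$ arcs of size $2m$. The latter arcs, together
with $e\cup J$ and $e'\cup J'$, cover $B_t\cup Z$. So in this case
$\ghw(H_k)\leq k$.

Conversely, take an FHD of $H_k$ of width at most $k$. Deleting $Z$ from its
bags gives a TD of $G$. By Lemma~\ref{lem:tree}, it suffices to show that no bag
contains a set $W_t\cup C_t$ with $1<t<m$. Suppose that one does. By (i) and
Lemma~\ref{lem:td}(a), some bag contains $W_t\cup C_t\cup Z$. This set then has
a fractional cover $\gamma$ of weight at most $k$.

The set $U=W_t\cup Z$ has $2mk$ vertices, and every edge contains at most $2m$
of them. As in Lemma~\ref{lem:cover}, the double count is tight: each vertex of
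$U$ receives exactly $1$, and each edge in the support contains exactly $2m$
vertices of $U$. So the support consists of edges of type (ii) and of edges of
type (iii) with $m$ points in $W_t$. The latter have total weight $2$, since the
points of $W_t$ receive $2m$ in total. They alone cover $W_t\cup C_t$. Moving
the weight of each edge $e\cup J$ to $e$ now gives a fractional cover of
$W_t\cup C_t$ in $H$ of weight $2$, contrary to Lemma~\ref{lem:cover}.
\end{proof}

The remaining values follow directly from textbook facts on chordal
graphs~\cite[Chapter~4]{Gol}. A graph is chordal if and only if it has a TD
whose bags are cliques. Chordality can be tested in polynomial time, and the
maximal cliques of a chordal graph can be listed in polynomial time.

\begin{proposition}
For every rational $k<2$, \chk{FHD}{$k$} is solvable in polynomial time.
\end{proposition}

\begin{proof}
If no edge contains both $u$ and $v$, then $\rho^*(\{u,v\})\geq2$. So the bags
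of an FHD of width at most $k$ are cliques of the primal graph. By
Lemma~\ref{lem:td}(a), $H$ and its primal graph have the same TDs, and each of
these has every clique inside a bag. Hence $\fhw(H)\leq k$ if and only if the
primal graph is chordal and $\rho^*(K)\leq k$ for each of its maximal cliques
$K$. The last condition is checked by linear programming.
\end{proof}

\section{Conclusion and Future Work}

A sliding window and a monotone formula suffice to make width two hard, for
integral and fractional covers at once. The same construction determines the
complexity of \chk{FHD}{$k$} for every rational $k$. Since satisfiable formulas
yield decompositions along a path, the hardness results also hold when the tree
is required to be a path.

Our argument shows that unsatisfiable formulas give $\fhw(H)>2$, but it provides
no constant gap. It would be interesting to know whether an equally simple
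reduction separates $\fhw(H)\leq2$ from $\fhw(H)\geq2+\varepsilon$ for a fixed
$\varepsilon>0$.

\end{document}
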